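# A short proof of the Totik–Widom bound with zeros in a quasidisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii and Nazarov proved that every quasidisk $K$ admits monic polynomials $p_n$ of degree $n$, with all zeros in $K$, such that $\|p_n\|_K=O(\operatorname{cap}(K)^n)$. We give a short proof. The polynomials are defined by one contour integral, namely Faber's integral with its kernel raised to a fixed power. Apart from elementary complex analysis, we use only two textbook facts about quasiconformal maps.

## 1. Introduction

A *$Q$-quasidisk* is the closure of a bounded Jordan domain whose boundary is the image of a circle under a $Q$-quasiconformal homeomorphism of the sphere. We write $\|\cdot\|_K$ for the supremum norm on $K$ and $\operatorname{cap}$ for logarithmic capacity.

**Theorem** (Andrievskii–Nazarov [5]). *Let $K$ be a $Q$-quasidisk. For every $n\ge1$ there is a monic polynomial $p_n$ of degree $n$, with all its zeros in the interior of $K$, such that*
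$$\|p_n\|_K\le C\operatorname{cap}(K)^n,$$
*where $C$ depends only on $Q$.*

In the notation of [5], this gives $\widetilde w_n(K)=O(1)$, which is the main theorem of that paper.

### Previous results

Without the condition on the zeros, the bound is due to Widom [10] for smooth boundaries, to Totik and Varga [9] for piecewise smooth ones, and to Andrievskii [2] for quasidisks. The proof in [2] corrects the Faber polynomials by means of Dzyadyk's polynomial kernels. Some correction is necessary, since Gaier [6] showed that the Faber polynomials of a quasidisk can be unbounded. For piecewise Dini-smooth curves, Miña-Díaz, Rubin and Wennman [8] used weighted Faber polynomials to obtain the constant $1+o(1)$, again with unrestricted zeros.

With the condition on the zeros, the only proof for general quasidisks that I know of is the one in [5], which is adapted to several components in [3]. It has two stages.

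1. A level curve of the Green function is cut into arcs of equal equilibrium measure. Each arc is replaced by points with matching moments, which are located by Newton's identities. The resulting error in the potential is expanded, summed, and compared with an integral.
2. This construction is applied to a slightly smaller quasidisk, whose level curves are controlled by an estimate quoted from [4, p. 376].

### What is new

The new ingredient is the explicit formula (3) together with the estimate (2). They replace the whole first stage. No equilibrium measure, partition, moment problem or Dzyadyk kernel is needed, and the degree need not be a multiple of a fixed integer. The single estimate (2) gives both the norm bound and the location of the zeros.

Two ideas are retained from earlier work. One is to compensate for a small Hölder exponent by taking a high power [2, 5]. The other is to pass to a smaller quasidisk [5]. The level-curve estimate needed for the latter is not new, but we prove it in a few lines (Lemma 2) instead of quoting it.

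## 2. The two facts we use

The *exterior map* of a quasidisk $K$ is the conformal map $\psi$ of $\{|w|>1\}$ onto $\mathbb C\setminus K$ with $\psi(w)=\operatorname{cap}(K)\,w+O(1)$ at infinity. Both of the following facts are also used in [5].

**Extension** [1, Chapter IV]. The exterior map of a $Q$-quasidisk extends to a $Q^2$-quasiconformal homeomorphism of $\mathbb C$.

**Distortion** ([4, p. 29, Theorem 2.7]; see also [7, Chapter 11]). For every $Q'\ge1$ there are $M\ge1$ and $\alpha>0$ such that every $Q'$-quasiconformal homeomorphism $f$ of $\mathbb C$ satisfies
$$
|f(v)-f(w)|\le M\left|\frac{v-w}{u-w}\right|^{\alpha}|f(u)-f(w)|
\qquad\text{whenever } 0<|v-w|\le|u-w|. \tag{1}
$$

Fix $M$ and $\alpha$ corresponding to $Q'=Q^6$. By decreasing $\alpha$, we may assume that $\alpha=2/q$ for an integer $q\ge2$. Put
$$A=5(3M)^q(q-1)!,\qquad L=(2M)^q.$$
All these constants depend only on $Q$.

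## 3. The polynomials

**Lemma 1.** *Let $\psi$ be a homeomorphism of $\mathbb C$ that satisfies (1) and is holomorphic in $|w|>1$, with $\psi(w)=\gamma w+O(1)$ at infinity, $\gamma>0$. For every $n\ge2$ there is a polynomial $P_n(z)=\gamma^{-n}z^n+\cdots$ of degree $n$ such that*
$$
\left|\frac{P_n(\psi(u))}{u^n}-1\right|\le\frac{A}{n(|u|-1)}
\qquad\text{for }\ \frac2n\le|u|-1\le1. \tag{2}
$$

**Proof.** Let $N=n+q-1$ and $B=\binom{N}{q-1}\ge n^{q-1}/(q-1)!$. Define
$$
P_n(z)=\frac1{2\pi iB}\int_{|w|=R}w^N\left(\frac{\psi'(w)}{\psi(w)-z}\right)^q dw, \tag{3}
$$
where $R$ is sufficiently large, depending on $z$. (The choice $q=1$ would give the Faber polynomial.) When the integrand is expanded in powers of $z$, the coefficient of $z^j$ is
$$
\binom{j+q-1}{q-1}\frac{w^N\psi'(w)^q}{\psi(w)^{q+j}}
=\binom{j+q-1}{q-1}\gamma^{-j}w^{n-j-1}\bigl(1+O(1/w)\bigr).
$$
Its integral is $0$ for $j>n$ and $2\pi iB\gamma^{-n}$ for $j=n$. Hence $P_n$ is a polynomial with leading term $\gamma^{-n}z^n$.

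Fix $u$ with $t:=|u|-1\in[2/n,1]$. Since $\psi$ is injective, the function
$$
H(w)=\left(\frac{(w-u)\,\psi'(w)}{\psi(w)-\psi(u)}\right)^q
$$
is holomorphic in $|w|>1$, and $H(u)=1$. If $0<s\le\min(|w|-1,\,|w-u|)$, then Cauchy's estimate and (1) give
$$
s|\psi'(w)|\le\max_{|v-w|=s}|\psi(v)-\psi(w)|
\le M\left(\frac{s}{|w-u|}\right)^{2/q}|\psi(w)-\psi(u)|,
$$
and therefore
$$
|H(w)|\le M^q\left(\frac{|w-u|}{s}\right)^{q-2}. \tag{4}
$$

For $z=\psi(u)$, the integrand in (3) is $w^NH(w)/(w-u)^q$. Move the contour to the circle $|w|=\rho:=1+1/n$, crossing the pole at $u$. Since $w^N/(w-u)^q$ has residue $Bu^n$ at $u$, we get
$$
B\bigl(P_n(\psi(u))-u^n\bigr)
=\frac1{2\pi i}\int_{|w|=\rho}\frac{w^NH(w)}{(w-u)^q}\,dw
+\frac1{2\pi i}\int_{|w-u|=1/n}\frac{w^N(H(w)-1)}{(w-u)^q}\,dw. \tag{5}
$$
On both circles $|w|\le(1+1/n)|u|\le3$, so $|w|^N\le 3^{q-1}e\,|u|^n\le3^q|u|^n$.

On the first circle we may take $s=1/n$ in (4). By the Poisson integral formula and the inequality $|u|-\rho\ge t/2$,
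$$
\frac1{2\pi}\int_{|w|=\rho}\frac{|H(w)|}{|w-u|^q}\,|dw|
\le\frac{M^qn^{q-2}}{2\pi}\int_{|w|=\rho}\frac{|dw|}{|w-u|^2}
=\frac{M^qn^{q-2}\rho}{|u|^2-\rho^2}
\le\frac{M^qn^{q-2}}{t}.
$$

For $0<|w-u|\le t/2$ we may take $s=|w-u|$ in (4), which gives $|H(w)-1|\le2M^q$. By Schwarz's lemma, $|H(w)-1|\le4M^q|w-u|/t$ in this disk. The disk contains the second circle, so
$$
\frac1{2\pi}\int_{|w-u|=1/n}\frac{|H(w)-1|}{|w-u|^q}\,|dw|\le\frac{4M^qn^{q-2}}{t}.
$$

Thus the right side of (5) has modulus at most $5(3M)^q|u|^nn^{q-2}/t$. Dividing by $B|u|^n$ gives (2). $\square$

## 4. The level-curve estimate

**Lemma 2.** *Let $0<\delta\le1/L$ and $r=1-\delta$. Let $h$ be a homeomorphism of $\mathbb C$ that satisfies (1), maps $\{|w|\le r\}$ onto the closed unit disk, and is holomorphic in $|w|>1$ with a simple pole at infinity. Then*
$$
\frac{\delta}{M+1}\le|h(\zeta)|-1\le L\delta\qquad\text{for }|\zeta|=1.
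$$

**Proof.** For $|w|>r$ put $d(w)=|h(w)|-1>0$. This is the distance from $h(w)$ to the unit circle, so $d(w)=|h(u)-h(w)|$ for some $u$ with $|u|=r$. Since $|u-w|\ge|w|-r$, inequality (1) gives
$$
|h(v)-h(w)|\le M\,d(w)\qquad\text{if }|v-w|\le|w|-r. \tag{6}
$$

Let $D=\max_{|\zeta|=1}d(\zeta)$. The function $h(w)/w$ is holomorphic and zero-free in $|w|>1$, including at infinity. By the maximum and minimum principles, $1\le|h(w)/w|\le1+D$ there. That is,
$$
|w|-1\le d(w)\le|w|-1+D|w|\qquad\text{for }|w|\ge1. \tag{7}
$$

*Lower bound.* For $|\zeta|=1$, by (7) and (6),
$$
\delta\le d\bigl((1+\delta)\zeta\bigr)\le d(\zeta)+\bigl|h\bigl((1+\delta)\zeta\bigr)-h(\zeta)\bigr|\le(M+1)\,d(\zeta).
$$

*Upper bound.* Choose $\zeta$ with $|\zeta|=1$ and $d(\zeta)=D$, and let $b=r+L\delta\in[1,2]$. Note that $ML^{-\alpha}=1/(4M)$. Applying (1) at $w=r\zeta$, and then (6) and (7) at $w=b\zeta$, we get
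$$
D\le|h(\zeta)-h(r\zeta)|
\le\frac{|h(b\zeta)-h(r\zeta)|}{4M}
\le\frac{d(b\zeta)}4
\le\frac{L\delta+2D}4.
$$
Hence $D\le L\delta/2$. $\square$

## 5. Proof of the theorem

Put $n_0=2A(M+1)L$. If $n<n_0$, take $p_n(z)=(z-a)^n$ with $a$ an interior point of $K$. Every continuum satisfies $\operatorname{diam}K\le4\operatorname{cap}(K)$, so $\|p_n\|_K\le4^{n_0}\operatorname{cap}(K)^n$.

Now let $n\ge n_0$, and put $\delta=2A(M+1)/n\le1/L$. Let $\Psi$ be the exterior map of $K$, extended to a $Q^2$-quasiconformal homeomorphism of $\mathbb C$. Then
$$K'=\Psi\bigl(\{|w|\le1-\delta\}\bigr)$$
is a $Q^2$-quasidisk contained in the interior of $K$, and $\gamma:=\operatorname{cap}(K')\le\operatorname{cap}(K)$. Let $\psi$ be the exterior map of $K'$, extended to a $Q^4$-quasiconformal homeomorphism of $\mathbb C$, and let $\varphi=\psi^{-1}$.

The map $h=\varphi\circ\Psi$ is $Q^6$-quasiconformal, sends $\{|w|\le1-\delta\}$ onto the closed unit disk, and is conformal in $|w|>1$ with a simple pole at infinity. Lemma 2 therefore gives
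$$
\frac{2A}{n}\le|\varphi(z)|-1\le\frac{n_0}{n}\le1\qquad\text{for }z\in\partial K. \tag{8}
$$
Let $P_n$ be the polynomial that Lemma 1 associates with $\psi$. By (8), we may apply (2) with $u=\varphi(z)$, and we obtain
$$
\left|\frac{P_n(z)}{\varphi(z)^n}-1\right|\le\frac12\qquad\text{for }z\in\partial K. \tag{9}
$$

The function $P_n/\varphi^n$ is holomorphic outside $K'$, including at infinity. By the maximum principle, (9) also holds on $\mathbb C\setminus K$. Hence all zeros of the monic polynomial $p_n=\gamma^nP_n$ lie in the interior of $K$. Finally, by (8) and (9),
$$
\|p_n\|_K=\|p_n\|_{\partial K}\le\frac32\Bigl(1+\frac{n_0}{n}\Bigr)^n\gamma^n\le\frac32\,e^{n_0}\operatorname{cap}(K)^n.
$$
This proves the theorem with $C=4^{n_0}$. $\square$
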